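\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{crucialfact}[theorem]{Crucial Fact}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{choice}[theorem]{Choice}

\newcommand{\name}[1]{\dot{#1}}
\newcommand{\uhr}{\mathord{\restriction}}
\newcommand{\eps}{\varepsilon}
\newcommand{\FIN}{\mathrm{FIN}}
\newcommand{\suc}{\mathrm{suc}}
\newcommand{\bR}{\mathbf R}
\newcommand{\Rfin}{\mathbf R_{\mathrm{fin}}}
\newcommand{\Rsig}{\mathbf R_{\sigma}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
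\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\fr}{\mathfrak r}
\newcommand{\bT}{\mathbb T}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bP}{\mathbb P}

\begin{document}

\title{On weakly needed reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A real is weakly needed for a relation if every adequate set of least
cardinality has a member that computes it. For the reaping relation the
weakly needed reals are the recursive ones under CH, and Mildenberger and
Shelah found a model in which they include all hyperarithmetic reals. We
show that a Turing ideal is the set of weakly needed reals for reaping in
some forcing extension if and only if its members are hyperarithmetic. For
reaping finite partitions and for $\sigma$-reaping this determines all
possible sets of weakly needed reals. It follows that Turing reducibility
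between hyperarithmetic reals is mirrored exactly by inequalities between
cardinal characteristics. We also show that every Turing ideal of
hyperarithmetic reals consists of precisely the reals computed by all
functions that dominate one fixed function.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Our subject is the second of the following two notions. The first is due to
Blass \cite{Blass} and the second to Mildenberger and Shelah \cite{MS}.

\begin{definition}\label{0.1}
Let $R$ be a binary relation on the reals. A set $Y$ is \emph{$R$-adequate}
if for each $x\in\mathrm{dom}(R)$ there is $y\in Y$ with $xRy$. The least
size of such a set is the \emph{norm} of $R$.
\begin{enumerate}
\item A real $\eta\in{}^\omega2$ is \emph{needed} for $R$ if every
$R$-adequate set has a member $y$ with $\eta\le_T y$.
\item It is \emph{weakly needed} for $R$ if this holds for every
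$R$-adequate set of least size. We write $W(R)$ for the set of these reals.
\end{enumerate}
\end{definition}

\begin{definition}\label{0.2}
In the following relations the second coordinate is an infinite set
$X\subseteq\omega$.
\begin{enumerate}
\item The \emph{reaping relation} $\bR$ holds between $f\in{}^\omega2$ and
$X$ if $f\uhr X$ is constant. Its norm is $\fr$.
\item $\Rfin$ is defined in the same way for all $f\in{}^\omega\omega$ with
finite range. Its norm is also $\fr$.
\item The \emph{$\sigma$-reaping relation} $\Rsig$ holds between a sequence
$\langle f_j:j\in\omega\rangle$ in ${}^\omega2$ and $X$ if each $f_j\uhr X$
is eventually constant. Its norm is $\fr_\sigma$.
\end{enumerate}
\end{definition}

By the work of Jockusch \cite{Jockusch} and Solovay \cite{Solovay}, the reals
needed for domination are the hyperarithmetic ones. The same holds for the
cofinality of the null ideal \cite{Blass,MS}. For reaping it was shown in
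\cite[Section 5]{MS} that some hyperarithmetic reals are not needed. A later
theorem of Dzhafarov and Jockusch \cite{DJ} shows that only the recursive
reals are needed. So $W(\bR)$ is the set of recursive reals whenever
$\fr=2^{\aleph_0}$. On the other hand, in the model of \cite[Section 3]{MS}
every hyperarithmetic real belongs to $W(\bR)$.

As far as we know, no other value of $W(\bR)$ has been obtained. We show that
everything between these two extremes occurs. A \emph{Turing ideal} is a
nonempty set of reals that is closed under joins and downward closed under
$\le_T$.

\begin{maintheorem}
\leavevmode
\begin{enumerate}
\item Assume CH, and let $\fJ$ be a Turing ideal of hyperarithmetic reals.
There is a proper, ${}^\omega\omega$-bounding, cardinal preserving forcing
that forces $\fr=\fr_\sigma=\aleph_1$, $2^{\aleph_0}=\aleph_2$ and
\[
W(\bR)=W(\Rfin)=W(\Rsig)=\fJ .
\]
\item Let $R$ be $\Rfin$ or $\Rsig$. A set of reals equals $W(R)$ in some
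forcing extension if and only if it is a Turing ideal of hyperarithmetic
reals.
\item A Turing ideal equals $W(\bR)$ in some forcing extension if and only if
its members are hyperarithmetic.
\end{enumerate}
\end{maintheorem}

For example, the weakly needed reals can be the arithmetic reals, the
$\Delta^0_2$ reals, or the reals below one hyperarithmetic minimal degree. We
do not know whether ZFC proves that $W(\bR)$ is closed under joins. This is
the reason for the difference between (2) and (3).

For nonrecursive $\eta$, let $\fr(\eta)$ be the least size of an
$\bR$-adequate set in which no member computes $\eta$.

\begin{corollary}\label{0.3}
Let $\eta$ and $\zeta$ be hyperarithmetic and nonrecursive. Then
$\fr(\eta)\le\fr(\zeta)$ holds in all forcing extensions if and only if
$\zeta\le_T\eta$.
\end{corollary}

Section~\ref{S1} contains the restrictions that hold in ZFC. In
Section~\ref{S2} we attach to $\fJ$ a function $g$, refining the theorem of
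Jockusch and Solovay. As in \cite{MS}, the forcing will make every small
reaping family contain a set that is sparse with respect to $g$. The
difficulty is to keep, at the same time, small reaping families that compute
nothing else. Sections~\ref{S3} to~\ref{S6} provide these, and
Section~\ref{S7} completes the proof.

Several known ideas are used. The tree forcings are of the kind studied in
\cite[Chapter 7]{BJ} and \cite{RS}. Limits of random sets along an ultrafilter
are a familiar tool in random extensions, see \cite{Sh592}. The property of
filters in Section~\ref{S5} is the idempotence known from the Galvin--Glazer
proof of Hindman's theorem. The constructions in Sections~\ref{S2}
and~\ref{S6} belong to the line of cone avoidance arguments in
\cite{DJ,Wang}.

We write $\Phi_e$ for the $e$th Turing functional. Stronger forcing
conditions are larger.

\section{Weakly needed reals in ZFC}\label{S1}

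In this section we prove the easy directions of the Main Theorem. We first
quote the two theorems from recursion theory that the paper uses.

\begin{fact}[Solovay \cite{Solovay}]\label{1.1}
If $\eta$ is not hyperarithmetic, then there is an infinite $Z\subseteq\omega$
such that no subset of $Z$ computes $\eta$.
\end{fact}

\begin{fact}[Dzhafarov and Jockusch \cite{DJ}]\label{1.2}
If $\eta\not\le_T z$ and $A\subseteq\omega$, then there is an infinite subset
$X$ of $A$ or of $\omega\setminus A$ such that $\eta\not\le_T X\oplus z$.
\end{fact}

\begin{claim}\label{1.3}
For each of the three relations, every weakly needed real is hyperarithmetic.
The sets $W(\Rfin)$ and $W(\Rsig)$ are Turing ideals.
\end{claim}

\begin{proof}
Suppose that $\eta$ is not hyperarithmetic, and take $Z$ as in~\ref{1.1}. A
bijection from $\omega$ onto $Z$ carries an adequate set of least size to
another one, whose members are subsets of $Z$. So $\eta$ is not weakly
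needed.

For the second statement only closure under joins requires an argument. Let
$Y$ be adequate and of least size, and suppose that no member computes
$\eta_0\oplus\eta_1$. Then $Y=Y_0\cup Y_1$, where no member of $Y_i$ computes
$\eta_i$. For $\Rfin$ and $\Rsig$, a counterexample to the adequacy of $Y_0$
and one for $Y_1$ could be combined into one for $Y$. So some $Y_i$ is
adequate, and $\eta_i$ is not weakly needed.
\end{proof}

\section{A modulus for an ideal}\label{S2}

In this section we show that the hyperarithmetic information carried by fast
growth can be prescribed exactly.

\begin{theorem}\label{2.1}
Let $\fJ$ be a Turing ideal of hyperarithmetic reals. There is
$g\in{}^\omega\omega$ such that
\begin{enumerate}
\item[(a)] every member of $\fJ$ is recursive in every $f\ge^*g$;
\item[(b)] every hyperarithmetic real recursive in $g$ belongs to $\fJ$.
\end{enumerate}
\end{theorem}

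Write $\fJ=\{\zeta_i:i\in\omega\}$. Since $\{\zeta_i\}$ is $\Sigma^1_1$,
there is a recursive tree $T_i\subseteq{}^{<\omega}\omega$ that has a branch,
and all of whose branches $x$ satisfy $x(2j)=\zeta_i(j)$ for all $j$. Fix a
branch $x_i$ of $T_i$. It may compute too much, so we replace it by
approximations.

\begin{definition}\label{2.2}
Let $b\in{}^\omega\omega$. A sequence $\langle\sigma_j:j\ge n\rangle$ is a
\emph{$b$-approximation} for $T_i$ if $\sigma_j\in T_i$ has length $j$, any
two of the $\sigma_j$ agree at the even places where both are defined, and
$|\{\sigma_j\uhr k:j\ge\max(n,k)\}|\le b(k)$ for every $k$.
\end{definition}

\begin{claim}\label{2.3}
Suppose that $b$ is recursive, and that there is a $b$-approximation for
$T_i$ in which all entries of $\sigma_j$ are at most $g(j)$. Then
$\zeta_i\le_T f$ for every $f\ge^*g$.
\end{claim}

\begin{proof}
We may assume $f\ge g$. The $b$-approximations that start at the same $n$ and
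are bounded by $f$ form a nonempty, $f$-bounded $\Pi^0_1(f)$ class. The
initial segments of the nodes in any such approximation form an infinite,
finitely branching subtree of $T_i$. This subtree has a branch, so the even
places of the approximation carry $\zeta_i$. Thus all members of the class
agree at the even places, and by compactness $\zeta_i\le_T f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{2.1}]
We build $g$ and approximations $\langle\sigma^i_j:j\ge n_i\rangle$ by finite
extensions. At the beginning of stage $s$ the approximations with $i<s$ have
been started, and everything is defined below some $n$. We also have a
\emph{promise} $\langle b_i:i<s\rangle$ of recursive, nondecreasing,
unbounded functions $b_i\ge1$.

A \emph{continuation} chooses $g(j)$ and $\sigma^i_j\in T_i$ for $i<s$ and for
$j$ in an interval beginning at $n$. We require that $\sigma^i_j$ has length
$j$, has entries at most $g(j)$, and agrees with $x_i$ at the even places. The
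continuation \emph{obeys} the promise if, for all $i<s$ and all $k$, the
sequence $x_i\uhr k$ and the new sequences $\sigma^i_j\uhr k$, $j\ge k$, take
at most $b_i(k)$ different values altogether.

Put $c_i(k)=\max(1,\lfloor b_i(k)/2\rfloor)$. A \emph{candidate} is a finite
continuation such that, for all $i<s$ and all $k$, the new sequences
$\sigma^i_j\uhr k$ take at most $c_i(k)$ values, and all equal $x_i\uhr k$ if
$c_i(k)=1$. We observe the following.
\begin{enumerate}
\item[$(*)_1$] The set of candidates is recursively enumerable in
$\zeta_0\oplus\dots\oplus\zeta_{s-1}$, because $c_i(k)=1$ for only finitely
many $k$.
\item[$(*)_2$] A finite continuation that obeys $\langle c_i:i<s\rangle$ is a
candidate.
\item[$(*)_3$] A candidate followed by a continuation that obeys
$\langle c_i:i<s\rangle$ obeys $\langle b_i:i<s\rangle$.
\end{enumerate}

We distribute over the stages all pairs $(e,\eta)$ with $\eta$ hyperarithmetic
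and not in $\fJ$. Suppose that stage $s$ treats $(e,\eta)$. If some candidate
yields an initial segment of $g$ on which $\Phi_e$ halts at some $m$ with a
value other than $\eta(m)$, we append it. In any case we replace each $b_i$ by
$c_i$. Then we append one more step with $\sigma^i_j=x_i\uhr j$ and $g(j)$
large enough, and we start approximation number $s$ with $b_s(k)=k+1$.

By $(*)_3$, every promise is obeyed by the rest of the construction. So
(a) follows from~\ref{2.3}. Suppose that $\Phi_e^g=\eta$, where $(e,\eta)$ is
treated at stage $s$. Then no candidate at that stage gives a wrong value. By
$(*)_2$, for every $m$ some candidate gives a value at $m$. By $(*)_1$ we get
$\eta\in\fJ$, a contradiction.
\end{proof}

\begin{conclusion}\label{2.4}
For $g$ as in~\ref{2.1}, the reals that are recursive in every $f\ge^*g$ are
exactly the members of $\fJ$.
\end{conclusion}

\begin{proof}
It remains to exclude a real that is not hyperarithmetic. Take for $f$ the
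enumeration of a sufficiently sparse subset of the set $Z$ from~\ref{1.1}.
\end{proof}

\section{Small families}\label{S3}

In this section we fix an arbitrary $g\in{}^\omega\omega$ and define a
hierarchy of ideals of families of finite sets. The finite sets that cannot
be forced to be homogeneous for a given name will form such a family.

\begin{notation}\label{3.1}
\leavevmode
\begin{enumerate}
\item $\langle I_m:m\in\omega\rangle$ is the partition of $\omega$ into
consecutive intervals with $|I_m|=g(m)+1$. The set $\bT$ consists of the
finite sequences $s$ with $s(m)\in{}^{I_m}2$ for all $m<|s|$.
\item A \emph{tree} is a nonempty subtree $p$ of $\bT$ without maximal nodes.
Its set of branches is $[p]$, and $\suc_p(s)$ is the set of immediate
successors of $s$ in $p$. The nodes of $p$ comparable with $s$ form
$p^{[s]}$. The \emph{uniform measure} on $[p]$ gives all successors of a node
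the same weight.
\item For $n\ge1$ let
\[
\eps_n(m)=\exp\bigl(-(m+1)^{1/n}\bigr),\qquad
\tau_n(\ell)=\sum_{m\ge\ell}\eps_n(m).
\]
Fix $\ell_n$ with $\tau_n(\ell_n)\le 1/(4n)$. Note that
$\eps_n\le\eps_{n+1}<1$. For each $\theta>0$ we have
$\eps_n(m)^\theta\le\eps_{n+1}(m)$ for all large $m$.
\item $\FIN$ is the set of nonempty finite subsets of $\omega$. A
\emph{family} is a subset $\cS$ of $\FIN$. We put
$\cS\uhr B=\{F\in\cS:F\subseteq B\}$, and say that $B$ \emph{avoids} $\cS$ if
$\cS\uhr B=\emptyset$. A set $A$ \emph{cuts} $F$ if $F$ meets both $A$ and
$\omega\setminus A$.
\end{enumerate}
\end{notation}

\begin{definition}\label{3.2}
An \emph{$n$-label} on a tree $p$ is a tree $h\subseteq p$ such that
\[
|\suc_p(s)\setminus\suc_h(s)|\le\eps_n(|s|)\cdot|\suc_p(s)|
\quad\text{for all }s\in h .
\]
\end{definition}

The following properties are immediate.

\begin{fact}\label{3.3}
\leavevmode
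\begin{enumerate}
\item The $n$-labels on $p$ form a compact set, and each is an
$(n+1)$-label.
\item If $h$ is an $n$-label on $p$, then the set
$\{a\in[p]:a\uhr\ell\in h,\ a\notin[h]\}$ has uniform measure at most
$\tau_n(\ell)$.
\item If $s$ lies in each of $N$ many $n$-labels on $p$ and
$N\eps_n(|s|)<1$, then these labels have a common branch through $s$.
\end{enumerate}
\end{fact}

\begin{definition}\label{3.4}
\leavevmode
\begin{enumerate}
\item A family $\cS$ is \emph{$n$-thin} if there are a tree $p$, $n$-labels
$h(F)$ on $p$ for $F\in\cS$, and a Borel probability measure $P$ on the pairs
$(a,Z)\in[p]\times\mathcal P(\omega)$ such that
\begin{enumerate}
\item[(a)] $p$ has only one node of length $\ell_n$, and $a$ is distributed
according to the uniform measure;
\item[(b)] $P(x\in Z)\ge1/n$ for every $x\in\omega$;
\item[(c)] $P(a\in[h(F)]\text{ and }F\subseteq Z)=0$ for every $F\in\cS$.
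\end{enumerate}
\item $\cS$ is \emph{$(0,n)$-small} if it is the union of at most $n$
families, each of which is $k$-thin for some $k\le n$.
\item A \emph{$(d,n)$-test} for $\cS$ consists of a tree $p$ and $n$-labels
$h(F)$ on $p$, $F\in\cS$, such that for every $a\in[p]$ the section
\[
\cS_a=\{F\in\cS:a\in[h(F)]\}
\]
is $(d,n)$-small. A family is \emph{$(d+1,n)$-small} if it is the union of at
most $n$ families, each of which has a $(d,n)$-test.
\item $\cS$ is \emph{$d$-small} if it is $(d,n)$-small for some $n$, called
an \emph{index}. It is \emph{small} if it is $d$-small for some $d$.
\end{enumerate}
\end{definition}

In (1), every $n$-label contains the node of length $\ell_n$. Hence
\begin{equation}\label{eq:label}
P(a\in[h])\ge1-\frac1{4n}\quad\text{for every $n$-label $h$ on $p$.}
\end{equation}

\begin{claim}\label{3.5}
\leavevmode
\begin{enumerate}
\item A $(d,n)$-small family is $(d',n')$-small for $d'\ge d$ and $n'\ge n$.
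Its subfamilies and its upward closure in $\FIN$ are $(d,n)$-small. A finite
union of $d$-small families is $d$-small.
\item No small family contains a singleton.
\item The finite sets cut by a given set $A$ form a $0$-small family.
\item For fixed $d$ and $n$, the $(d,n)$-small families form a $\Pi^0_1(g)$
subset of $2^{\FIN}$. In particular, a family is $(d,n)$-small if all its
finite subfamilies are. Being $(d,n)$-small and being a $(d,n)$-test are
absolute.
\end{enumerate}
\end{claim}

\begin{proof}
(1) To increase $d$, use a tree with one branch. For the upward closure, give
each set the label of one of its subsets in the family, and use induction on
$d$. The other statements are clear.

(2) By \eqref{eq:label} and (b), condition (c) fails for a singleton. If a
family with a test contains $\{x\}$, then so does the section at any branch of
$h(\{x\})$. Now use induction.

(3) Let $p$ have one branch, and let $Z$ be $A$ or $\omega\setminus A$, each
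with probability $1/2$.

(4) We use induction on $d$. The decomposition of the family, the trees, the
systems of labels and the measures range over spaces that are effectively
compact relative to $g$. Here we put $h(F)=p$ for $F\notin\cS$, and identify a
measure with its values on cylinders. Projection along such a space preserves
$\Pi^0_1(g)$. So it suffices to write the demands on the witnesses in
$\Pi^0_1(g)$ form.

For thinness only (c) needs attention. By \ref{3.3}(2) it is equivalent to
\[
P(a\uhr\ell\in h(F)\text{ and }F\subseteq Z)\le\tau_n(\ell)
\quad\text{for all }F\in\cS\text{ and all }\ell .
\]
For a test we use \ref{3.3}(3) and the induction hypothesis. They show that
the demand on the sections is equivalent to the following: whenever
$\cF\subseteq\cS$ is finite, $s\in h(F)$ for all $F\in\cF$, and
$|\cF|\eps_n(|s|)<1$, the family $\cF$ is $(d,n)$-small. Both formulations are
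$\Pi^0_1(g)$.

The statement about finite subfamilies follows, since the class is closed and
a family is the limit of its finite subfamilies.
\end{proof}

\section{Tree forcings and small families}\label{S4}

In this section we show that a name for a small family can be replaced by a
small family in the ground model, at the cost of one step in the hierarchy.

\begin{definition}\label{4.1}
Let $p$ be a tree and $n\ge1$. For a tree $q\subseteq p$ and $s\in q$ put
$\delta_q(s)=|\suc_q(s)|/|\suc_p(s)|$.
\begin{enumerate}
\item $\bQ(p,n)$ consists of the trees $q\subseteq p$ such that, for every
$\theta>0$, all but finitely many $s\in q$ satisfy
$\delta_q(s)\ge\eps_n(|s|)^\theta$. Subtrees are stronger.
\item For $k\ge1$ we write $r\ge_k q$ if $r\subseteq q$, the two conditions
have the same nodes of length at most $k$, and
$\delta_r(s)\ge\eps_n(|s|)^{1/k}$ for every $s\in r$ with
$\suc_r(s)\ne\suc_q(s)$.
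\end{enumerate}
\end{definition}

The relations $\ge_k$ are transitive and decrease as $k$ grows. If
$q_{k+1}\ge_kq_k$ for all $k\ge k_0$, then $q=\bigcap_kq_k$ is a condition
with $q\ge_kq_k$ for all $k\ge k_0$. Indeed, a node of $q$ either has the same
successors as in $q_k$, or they were last changed at a step $j\ge k$.

\begin{claim}\label{4.2}
Let $q\in\bQ(p,n)$ and $k\ge1$, and let $\name y$ be a name for an element of
$V$. There are $r\ge_kq$ and $L$ such that $r^{[s]}$ decides $\name y$ for
every $s\in r$ of length $L$. Hence $\bQ(p,n)$ satisfies Axiom A and is
${}^\omega\omega$-bounding.
\end{claim}

\begin{proof}
Choose $\ell\ge k$ such that $\delta_q(s)\ge2\eps_n(|s|)^{1/k}$ whenever
$|s|\ge\ell$. Call such a node $s$ \emph{good} if there is a condition
$r\subseteq q^{[s]}$ with $\delta_r(t)\ge\eps_n(|t|)^{1/k}$ for all
$t\supseteq s$ in $r$, and with $r^{[t]}$ deciding $\name y$ for all $t$ on
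some level of $r$.

If at least half of the successors of $s$ are good, then $s$ is good. So if a
node of length $\ell$ is not good, there is a condition through it all of
whose nodes of length at least $\ell$ are not good. Strengthen it to some $r$
that decides $\name y$. Every sufficiently long $t\in r$ is then good, as
witnessed by $r^{[t]}$. This is a contradiction. So all nodes of length $\ell$
are good, and the union of their witnesses is as required.
\end{proof}

\begin{claim}\label{4.3}
Let $q\in\bQ(p,n)$ and $k\ge1$, and suppose that $q$ forces $\name\cS$ to be
$d$-small. There is an upward closed $(d+1)$-small family $\cS'\in V$ such
that:
\begin{quote}
for every $B\subseteq\omega$ that avoids $\cS'$, some $r\ge_kq$ forces that
$B$ avoids $\name\cS$.
\end{quote}
If $\name\cS$ is the family of finite sets cut by a set $\name A$, then
$\cS'$ can be chosen $0$-small.
\end{claim}

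\begin{proof}
We may assume that $\name\cS$ is upward closed. By \ref{4.2} and fusion we may
replace $q$ by a $\ge_k$-extension that forces a bound $n_0$ on the index,
and on which each statement $F\in\name\cS$ is decided on some level. So each
$a\in[q]$ determines an upward closed family $\cS(a)$, continuously in $a$.
By \ref{3.5}(4) every $\cS(a)$ is $(d,n_0)$-small. In the special case we
arrange in the same way that $a$ determines a set $A(a)$.

Choose $\ell\ge\max(k,\ell_{n+1})$ such that
\begin{equation}\label{eq:room}
\delta_q(t)\,\eps_{n+1}(|t|)\ge\eps_n(|t|)^{1/k}
\quad\text{for all $t\in q$ with $|t|\ge\ell$.}
\end{equation}
Fix $s\in q$ of length $\ell$. Call a tree $r\subseteq q^{[s]}$ \emph{wide} if
$|\suc_r(t)|\ge\eps_{n+1}(|t|)\,|\suc_q(t)|$ for all $t\supseteq s$ in $r$.
For $F\in\FIN$ the set $C_F=\{a\in[q^{[s]}]:F\in\cS(a)\}$ is clopen. At least
one of the following holds:
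\begin{enumerate}
\item[$(\alpha)$] there is an $(n+1)$-label $h(F)$ on $q^{[s]}$ with
$[h(F)]\subseteq C_F$;
\item[$(\beta)$] there is a wide tree $r$ with $[r]\cap C_F=\emptyset$.
\end{enumerate}
To see this, go to a level that determines $C_F$ and mark the nodes that lie
in $C_F$. Working downwards, mark a node $t$ if the proportion of its unmarked
successors is at most $\eps_{n+1}(|t|)$. If $s$ is marked, the marked nodes
give $(\alpha)$. Otherwise the unmarked nodes give $(\beta)$.

Let $\cS^s$ be the family of those $F$ that satisfy $(\alpha)$. Its section at
$a$ is contained in $\cS(a)$, so $\cS^s$ is $(d+1)$-small. In the special case
it is $(n+1)$-thin: choose $a$ uniformly from $[q^{[s]}]$, and let an
independent fair coin decide whether $Z$ is $A(a)$ or its complement. Let
$\cS'$ be the upward closure of the union of the finitely many $\cS^s$.

Suppose that $B$ avoids $\cS'$. For each $s$, all nonempty finite
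$F\subseteq B$ satisfy $(\beta)$. The sets $C_F$ increase with $F$, and the
wide trees form a compact set. So one wide tree $r_s$ satisfies $(\beta)$ for
all these $F$. Let $r=\bigcup_sr_s$. By \ref{3.1}(3) it is a condition, and by
\eqref{eq:room} we have $r\ge_kq$. It forces that $B$ avoids $\name\cS$.
\end{proof}

All ultrafilters below are nonprincipal ultrafilters on $\omega$.

\begin{definition}\label{4.4}
An ultrafilter $U$ is \emph{$d$-free} if, for every $d'<d$, each $d'$-small
family is avoided by a member of $U$. In particular every ultrafilter is
$0$-free.
\end{definition}

\begin{conclusion}\label{4.5}
Let $U$ be $(d+1)$-free. Then $\bQ(p,n)$ forces that $U$ generates a $d$-free
ultrafilter $\bar U$. Moreover, if $q\Vdash\name B\in\bar U$ and $k\ge1$, then
there are $r\ge_kq$ and $B\in U$ with $r\Vdash B\subseteq\name B$.
\end{conclusion}

\begin{proof}
Apply the special case of \ref{4.3} to a name $\name A$. Since $U$ is
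$1$-free, we get $B\in U$ and $r\ge_kq$ forcing that $B$ is contained in
$\name A$ or disjoint from it. This shows that $\bar U$ is an ultrafilter, and
it gives the last statement. That $\bar U$ is $d$-free follows from the
general case of \ref{4.3}.
\end{proof}

\section{Quotients of small families}\label{S5}

In this section we prove that most finite sets can be continued outside a
given small family.

\begin{definition}\label{5.1}
For a family $\cS$ and a finite set $G$ let
\[
\cS/G=\{F\in\FIN:G\subseteq\min F\text{ and }G\cup F\in\cS\}.
\]
A family $\cS$ is \emph{$d$-small on $U$} if $\cS\uhr B$ is $d$-small for some
$B\in U$. When $U$ and $d$ are understood, we put
\[
\cS^*=\{G\in\FIN:\cS/G\text{ is not $d$-small on }U\}.
\]
\end{definition}

\begin{crucialfact}\label{5.2}
If $U$ is $d$-free and $\cS$ is $d$-small, then $\cS^*$ is $d$-small on $U$.
\end{crucialfact}

The hypothesis on $U$ concerns only the levels below $d$. This will permit an
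induction in Section~\ref{S6}.

\begin{proof}
We show by induction on $d$ that the statement holds in $V$ and in all its
forcing extensions. Since $(\cS_0\cup\cS_1)^*=\cS_0^*\cup\cS_1^*$, it suffices
to treat a thin family if $d=0$, and a family with a test if $d>0$.

\medskip\noindent
\emph{First case: $d=0$.} Let $p$, $h$ and $P$ witness that $\cS$ is
$n$-thin. For a label $u$ we write $[u]$ also for the event $a\in[u]$. Let $L$
be the weak limit in $L^2(P)$, along $U$, of the indicator functions of the
events $x\in Z$. Thus $0\le L\le1$, and for every Borel event $E$,
\[
\lim_{x\to U}P(E\cap\{x\in Z\})=\int_EL\,dP .
\]
Let $H=\{L\ge1/(2n)\}$. Since $\int L\,dP\ge1/n$, we have $P(H)\ge1/(2n)$. So
by \eqref{eq:label},
\begin{equation}\label{eq:H}
P(H\cap[u])\ge\frac1{4n}\quad\text{for every $n$-label $u$ on $p$.}
\end{equation}

We first prove the following statement.
\begin{enumerate}
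\item[$(\boxtimes)$] Let $E\subseteq H$ be Borel and $\gamma>0$. Suppose that
each member $F$ of a family $\cT$ has an $n$-label $u(F)$ on $p$ with
\[
P(E\cap[u(F)])\ge\gamma\quad\text{and}\quad
P(E\cap[u(F)]\cap\{F\subseteq Z\})=0 .
\]
Then $\cT$ is $0$-small on $U$.
\end{enumerate}
Choose $k\ge n$ with $1/k<\gamma/(2n)$. Divide $\cT$ into finitely many parts
according to the set of nodes of length $\ell_k$ in $u(F)$, and consider one
part. Among these common nodes there is $t$ with
$P(E\mid t\subseteq a)\ge\gamma$. Since $L\ge1/(2n)$ on $E$, there is $B\in U$
such that
\[
P(E\cap\{x\in Z\}\mid t\subseteq a)\ge1/k\quad\text{for all }x\in B .
\]
Condition $P$ on $t\subseteq a$. Replace $Z$ by $Z\cup(\omega\setminus B)$ on
$E$, and by $\omega\setminus B$ outside $E$. Together with the tree $p^{[t]}$
and the labels $u(F)^{[t]}$, this shows that the restriction of the part to
$B$ is $k$-thin. So $(\boxtimes)$ holds.

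Now, for $G\in\FIN$, let $E_G=H\cap\{G\subseteq Z\}$. By \ref{3.3}(2) the
function $u\mapsto P(E_G\cap[u])$ is continuous on the compact set of
$n$-labels. Let $\gamma(G)$ be its minimum.

If $\gamma(G)>0$, then $(\boxtimes)$ applies to $\cS/G$, with $E=E_G$ and
$u(F)=h(G\cup F)$. Hence $\cS^*\subseteq\{G:\gamma(G)=0\}$. For each $G$ in the
latter family let $u(G)$ be a label at which the minimum is attained. By
\eqref{eq:H}, $(\boxtimes)$ applies to this family with $E=H$ and
$\gamma=1/(4n)$. This finishes the first case.

\medskip\noindent
\emph{Second case: from $d$ to $d+1$.} Let $U$ be $(d+1)$-free, and let $p$
and $h$ form a $(d,n)$-test for $\cS$. Fix $k\ge2$ such that
$\eps_n(m)^{1/2}\le\eps_{n+1}(m)$ for all $m\ge k$. We force with $\bQ(p,n)$,
and write $\name a$ for the generic branch.

In the extension $\cS_{\name a}$ is $d$-small by \ref{3.5}(4), and $\bar U$ is
$d$-free by \ref{4.5}. By the induction hypothesis there is a name $\name B$
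for a member of $\bar U$ such that
\[
\name\cT=\{G\in\FIN:G\subseteq\name B\text{ and }
\cS_{\name a}/G\text{ is not $d$-small on }\bar U\}
\]
is forced to be $d$-small. By \ref{4.5} there are $q\ge_kp$ and $B\in U$ with
$q\Vdash B\subseteq\name B$. Let $\cT'$ be the upward closed $(d+1)$-small
family that \ref{4.3} gives for $q$, $k$ and $\name\cT$. It suffices to show
that $\cS/G$ is $(d+1)$-small on $U$ whenever $G\subseteq B$ and
$G\in\FIN\setminus\cT'$.

For such $G$, some $\ge_k$-extension of $q$ forces that $\cS_{\name a}/G$ is
$d$-small on $\bar U$. By \ref{4.2} and \ref{4.5} we find $r\ge_kp$,
$B'\in U$ and $n'>n$ with
\[
r\Vdash(\cS_{\name a}/G)\uhr B'\text{ is $(d,n')$-small}.
\]
For $F\in(\cS/G)\uhr B'$ put $u(F)=h(G\cup F)\cap r$. At a node $s$ where $r$
has all the successors that $p$ has, $u(F)$ omits a proportion of at most
$\eps_n(|s|)$ of them. At any other node we have $|s|\ge k$, and the
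proportion omitted is at most
$\eps_n(|s|)^{1-1/k}\le\eps_{n+1}(|s|)$. So $u(F)$ is an $(n+1)$-label on $r$.

We check that $r$ and $u$ form a $(d,n')$-test. Let $\cF$ be a nonempty finite
subfamily of the section at some $b\in[r]$. Take an initial segment $s$ of $b$
with $|\cF|\eps_{n+1}(|s|)\le1/2$. Above $s$, the tree
$\bigcap_{F\in\cF}u(F)^{[s]}$ keeps at least half of the successors in $r$ of
each of its nodes. So it is a condition stronger than $r$. It forces
$\cF\subseteq(\cS_{\name a}/G)\uhr B'$, and therefore $\cF$ is
$(d,n')$-small. By \ref{3.5}(4) the whole section is $(d,n')$-small.
\end{proof}

\begin{conclusion}\label{5.3}
Every selective ultrafilter is $1$-free. Hence it generates an ultrafilter
after forcing with $\bQ(p,n)$.
\end{conclusion}

\begin{proof}
Let $U$ be selective, and let $\cS$ be $0$-small and upward closed. Call a
finite set $G$ \emph{safe} if $G\notin\cS$ and $\cS/G$ is $0$-small on $U$.
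The empty set is safe. Suppose that $G$ is safe. Apply \ref{5.2} to a
$0$-small restriction of $\cS/G$ to a member of $U$. By \ref{3.5}(2), the set
$G\cup\{x\}$ is safe for $U$-almost all $x$. By selectivity there is $B\in U$
all of whose finite initial segments are safe. This $B$ avoids $\cS$. The
second statement follows from \ref{4.5}.
\end{proof}

\section{Avoiding a small family and a cone}\label{S6}

In this section we show that a small family can be avoided without computing
a given real. No bound on the complexity of the family is assumed.

\begin{hypothesis}\label{6.1}
CH holds, and $\eta\in{}^\omega2$ is not recursive in $g$.
\end{hypothesis}

\begin{definition}\label{6.2}
\leavevmode
\begin{enumerate}
\item A set $X\subseteq\omega$ is \emph{harmless} if it is infinite and
$\eta\not\le_TX\oplus g$.
\item Let $\rho\in{}^\omega2$, $F\in\FIN$ and $G\subseteq\min F$. We call $F$
\emph{$(e,G,\rho)$-wrong} if, for some $j\le\max F$, the computation
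$\Phi_e^{(G\cup F)\oplus g}(j)$ halts within $\max F$ steps, asks $G\cup F$
about no number above $\max F$, and gives a value other than $\rho(j)$.
\item A set $F\in\FIN$ is \emph{$(t,b)$-rich in $X$} if
$F\subseteq X\setminus b$ and the following holds for all $e\le t$ and
$G\subseteq b$: if $X\setminus b$ has an $(e,G,\eta)$-wrong subset, then so
does $F$.
\end{enumerate}
\end{definition}

Note that $\omega$ is harmless, and that finite changes preserve harmlessness.
Every sufficiently long finite initial segment of $X\setminus b$ is
$(t,b)$-rich in $X$.

\begin{claim}\label{6.3}
Let $X_0\supseteq X_1\supseteq\cdots$ be harmless. Suppose that $F_t$ is
$(t,b_t)$-rich in $X_t$ and $F_t\subseteq b_{t+1}$, for all $t$. Then
$\bigcup_{t\in D}F_t$ has a harmless subset for every infinite
$D\subseteq\omega$.
\end{claim}

\begin{proof}
We build the subset $B$ by end extensions. At step $e$ let $G$ be the part
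built so far. Choose $t\in D$ with $t\ge e$, larger than all indices used
before. If $F_t$ has an $(e,G,\eta)$-wrong subset, append it. Otherwise append
$\min F_t$.

In the first case $\Phi_e^{B\oplus g}\ne\eta$. In the second case
$B\setminus G\subseteq X_t\setminus b_t$, and $X_t\setminus b_t$ has no
$(e,G,\eta)$-wrong subset. If $\Phi_e^{B\oplus g}=\eta$, then we can compute
$\eta(j)$ from $X_t\oplus g$, by searching for a finite subset of
$X_t\setminus b_t$ that gives a value at $j$. This contradicts the
harmlessness of $X_t$.
\end{proof}

\begin{theorem}\label{6.4}
If $\cS$ is small, then every harmless set has a harmless subset that avoids
$\cS$.
\end{theorem}

\begin{proof}
We use induction on $d$, where $\cS$ is $d$-small. Let $X_0$ be harmless.

We first find a $d$-free ultrafilter $U$ that contains $X_0$ and has a base of
harmless sets. By CH we can list in order type $\omega_1$ all subsets of
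$\omega$ and all families that are $d'$-small for some $d'<d$. We build a
$\subseteq^*$-decreasing sequence $\langle X_\alpha:\alpha<\omega_1\rangle$ of
harmless sets. To decide a subset of $\omega$, apply \ref{1.2} with
$z=X_\alpha\oplus g$ along the enumeration of $X_\alpha$. To avoid a
$d'$-small family, use the induction hypothesis. At a limit, take a cofinal
$\omega$-sequence and make it decreasing by finite changes. Then \ref{6.3}
gives a harmless pseudointersection. The sequence generates the required $U$.

Now we build a subset $B$ of $X_0$ by end extensions. A \emph{position} is a
triple $(G,X,\cT)$ in which $G$ is finite, $X\in U$ is harmless,
$G\subseteq\min X$, and $\cT$ is an upward closed $d$-small family. It
requires that $G$ is an initial segment of $B$, and that $B\setminus G$ is a
subset of $X$ avoiding $\cT$. We start with $\emptyset$, $X_0$ and the upward
closure of $\cS$. We are free to shrink $X$ and to enlarge $\cT$.

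We can also \emph{append} any $F\in\FIN$ with $F\subseteq X$ and
$F\notin\cT\cup\cT^*$. To do so, choose a harmless $X'\in U$ with
$X'\subseteq X$ and $F\subseteq\min X'$, such that $(\cT/F)\uhr X'$ is
$d$-small. Let $\cT'$ be the upward closure of this family, and pass to
$(G\cup F,X',\cT')$. If $F'\subseteq X'$ is not in $\cT'$, then
$F\cup F'\notin\cT$. Since the families are upward closed, the limit of a
sequence of such moves meets the requirements of every position in the
sequence. By \ref{5.2} and \ref{3.5}(2) we can always append a singleton. We
do so after every step, so that $B$ is infinite.

At step $e$ we ensure that $\Phi_e^{B\oplus g}\ne\eta$. Let $(G,X,\cT)$ be the
current position. By \ref{5.2} we may shrink $X$ so that $\cT^*\uhr X$ is
$d$-small. For $\rho\in{}^\omega2$ let
\[
\cW_\rho=\{F\in\FIN:F\subseteq X\text{ and $F$ is $(e,G,\rho)$-wrong}\}.
\]

Suppose first that $\cW_\eta$ is not $d$-small. Then it has a member outside
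$\cT\cup\cT^*$. We append this member, and $\Phi_e^{B\oplus g}$ differs from
$\eta$.

Suppose next that $\cW_\eta$ is $(d,n)$-small. By \ref{3.5}(4),
\[
\{\rho\in{}^\omega2:\cW_\rho\text{ is $(d,n)$-small}\}
\]
is a $\Pi^0_1(X\oplus g)$ class containing $\eta$. Since $X$ is harmless,
$\eta$ is not its only member. Take another member $\rho$, and add the upward
closure of $\cW_\eta\cup\cW_\rho$ to $\cT$. Let $\rho(j)\ne\eta(j)$. If
$\Phi_e^{B\oplus g}(j)$ halted, then a long initial segment of $B\setminus G$
would belong to $\cW_\eta$ or to $\cW_\rho$. So this computation diverges.

Thus $B$ is harmless, and it avoids $\cS$.
\end{proof}

\section{Weakly needed reals in the iterated extension}\label{S7}

In this section we prove the Main Theorem.

\begin{choice}\label{7.1}
Assume CH in $V$. Let $\fJ$ be a Turing ideal of hyperarithmetic reals, and
let $g$ be as in \ref{2.1}. Let $\langle\bP_\alpha:\alpha\le\omega_2\rangle$ be
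the countable support iteration of $\bQ(\bT,1)$, where $\bT$ is defined from
$g$. We write $V_\alpha$ for the extension by $\bP_\alpha$. The generic branch
$a_\alpha$ added at stage $\alpha$ gives
$f_\alpha=\bigcup_ma_\alpha(m)\in{}^\omega2$.
\end{choice}

By \ref{4.2} and the standard iteration theorems \cite{BJ,PIF},
$\bP_{\omega_2}$ is proper, ${}^\omega\omega$-bounding and $\aleph_2$-c.c. It
forces $2^{\aleph_0}=\aleph_2$. Any $\aleph_1$ reals of $V_{\omega_2}$ lie in
one $V_\alpha$ with $\alpha<\omega_2$.

For a finite $S\subseteq\omega_2$ we write $q\ge_{S,k}p$ if $q\ge p$ and
$q\uhr\alpha\Vdash q(\alpha)\ge_kp(\alpha)$ for all $\alpha\in S$. We use the
following facts.
\begin{enumerate}
\item[(I1)] If $p_{t+1}\ge_{S_t,t+1}p_t$ for all $t$, and the finite sets
$S_t$ increase to a set containing all the supports, then the $p_t$ have an
upper bound \cite[Section 7]{Baumgartner}.
\item[(I2)] Given $p\in\bP_\beta$, a finite $S\subseteq\beta$, $k$, and a
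$\bP_\beta$-name for a condition in the tail of the iteration, some
$q\ge_{S,k}p$ forces this name to equal a tail condition whose countable
support lies in $V$ \cite[Section 7]{Baumgartner}.
\item[(I3)] If a P-point is preserved by all proper initial segments of a
countable support iteration of proper forcings of limit length, then it is
preserved by the iteration \cite{BS}.
\end{enumerate}

\begin{claim}\label{7.2}
In $V_{\omega_2}$, let $Y$ be a set of size $\aleph_1$ that is adequate for
one of the three relations. Then some member of $Y$ computes every member of
$\fJ$.
\end{claim}

\begin{proof}
Take $\alpha$ with $Y\subseteq V_\alpha$, and $X\in Y$ such that
$f_\alpha\uhr X$ is eventually constant. Suppose that $|X\cap I_m|>m$ for
infinitely many $m$. For such $m$, the proportion of members of ${}^{I_m}2$
that are constant on $X\cap I_m$ is at most $2^{-m}$. But in any condition $q$
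and for all large $m$, the nodes of length $m$ satisfy
\[
\delta_q(s)\ge e^{-(m+1)/2}>2^{-m}.
\]
By density, $f_\alpha$ is nonconstant on $X\cap I_m$ for infinitely many $m$,
a contradiction.

So $|X\cap I_m|\le m$ for all large $m$. Let $f(m)$ be the $(m+1)^2$-th element
of $X$. Then $f(m)>\max I_m\ge g(m)$ for all large $m$. Statement \ref{2.1}(a)
is absolute, since its proof through \ref{2.3} applies in any extension. Hence
$f$, and so $X$, computes every member of $\fJ$.
\end{proof}

\begin{claim}\label{7.3}
Every selective ultrafilter of $V$ generates a P-point in $V_{\omega_2}$.
\end{claim}

\begin{proof}
We show by induction on $\alpha$ that it generates a selective ultrafilter in
$V_\alpha$. It generates an ultrafilter by \ref{5.3} at successor stages and
by (I3) at limits. This ultrafilter is a P-point by properness, and a Q-point
because $\bP_\alpha$ is ${}^\omega\omega$-bounding.
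\end{proof}

\begin{claim}\label{7.4}
Let $\gamma\le\omega_2$, let $S\subseteq\gamma$ be finite, and let $k\ge1$.
Suppose that $p\in\bP_\gamma$ forces $\name\cS$ to be $d$-small. There is a
$(d+|S|)$-small family $\cS'\in V$ such that, for each
$F\in\FIN\setminus\cS'$, some $q\ge_{S,k}p$ forces $F\notin\name\cS$.
\end{claim}

\begin{proof}
We use induction on $|S|$, for all $\gamma$ and $d$.

For $S=\emptyset$ the argument works for any forcing. Take an increasing
sequence of conditions above $p$ that decides an index of $\name\cS$ and then
decides each statement $F\in\name\cS$. The resulting family $\cS'$ is
$d$-small by \ref{3.5}(4).

Now let $\alpha=\max S$. In $V_{\alpha+1}$ apply the preceding paragraph to
the tail of the iteration, above the tail of $p$. This gives a name
$\name\cS_1$ for a $d$-small family. In $V_\alpha$ apply \ref{4.3} to
$p(\alpha)$, $k$ and $\name\cS_1$. This gives a name $\name\cS_2$ for an
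upward closed $(d+1)$-small family. Finally apply the induction hypothesis to
$p\uhr\alpha$, $S\setminus\{\alpha\}$ and $\name\cS_2$, and call the result
$\cS'$.

Let $F\notin\cS'$. Some $\ge_{S\setminus\{\alpha\},k}$-extension of
$p\uhr\alpha$ forces $F\notin\name\cS_2$. It therefore forces that some
$\ge_k$-extension of $p(\alpha)$ forces $F\notin\name\cS_1$. The combined
condition in $\bP_{\alpha+1}$ forces that some extension of the tail of $p$
forces $F\notin\name\cS$. By (I2) we obtain the required $q$.
\end{proof}

\begin{claim}\label{7.5}
Let $\eta\in V$ with $\eta\not\le_Tg$. In $V_{\omega_2}$, the harmless sets
from $V$ are adequate for all three relations.
\end{claim}

\begin{proof}
The harmless sets are closed under finite changes, so it suffices to treat
$\Rsig$. Let $p_0\in\bP_{\omega_2}$, and let $\name A_j$, $j\in\omega$, be
names for subsets of $\omega$. In $V$ we choose $p_t$, $S_t$, $X_t$, $b_t$ and
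$F_t$ by induction on $t$. The sets $S_t$ are chosen by the usual bookkeeping
for (I1). We start with $X_{-1}=\omega$ and $b_0=0$.

The finite sets cut by one of $\name A_0,\dots,\name A_t$ form a $0$-small
family, by \ref{3.5}. Apply \ref{7.4} to its name and to $p_t$, $S_t$ and
$t+1$. We get a small family $\cS_t\in V$. By \ref{6.4} there is a harmless
$X_t\subseteq X_{t-1}$ that avoids $\cS_t$. Let $F_t$ be $(t,b_t)$-rich in
$X_t$, and put $b_{t+1}=\max F_t+1$. Since $F_t\notin\cS_t$, there is
$p_{t+1}\ge_{S_t,t+1}p_t$ forcing that none of $\name A_0,\dots,\name A_t$
cuts $F_t$.

Let $q$ be an upper bound of the $p_t$, and work in a generic extension
containing $q$. For $t\ge j$ let $c_j(t)=1$ if $F_t\subseteq A_j$, and
$c_j(t)=0$ if $F_t\cap A_j=\emptyset$. Under CH there is a selective
ultrafilter in $V$. So by \ref{7.3} there is an infinite $D\in V$ on which
every $c_j$ is eventually constant. By \ref{6.3}, applied in $V$, the set
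$\bigcup_{t\in D}F_t$ has a harmless subset $B\in V$. For every $j$, the set
$B$ is almost contained in $A_j$ or almost disjoint from it. Since $p_0$ was
arbitrary, the claim follows.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
(1) We work in $V_{\omega_2}$. The three norms are uncountable, and $V$ has
only $\aleph_1$ reals. So by \ref{7.5} all three norms equal $\aleph_1$. By
\ref{7.2}, every member of $\fJ$ is weakly needed for each of the relations.

Let $\eta\notin\fJ$. If $\eta$ is not hyperarithmetic, then it is not weakly
needed by \ref{1.3}. If it is hyperarithmetic, then $\eta\in V$, and
$\eta\not\le_Tg$ by \ref{2.1}(b). In this case \ref{7.5} gives an adequate set
of size $\aleph_1$ in which no member computes $\eta$.

(2) and (3) follow from (1) and \ref{1.3}, because CH can be forced without
adding reals.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{0.3}]
The cardinals are defined by \ref{1.2}. If $\zeta\le_T\eta$, then a set that
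does not compute $\zeta$ does not compute $\eta$, so $\fr(\eta)\le\fr(\zeta)$.
If $\zeta\not\le_T\eta$, apply the Main Theorem to the ideal of reals
recursive in $\eta$. In the resulting extension $\fr(\zeta)=\aleph_1$ and
$\fr(\eta)=\aleph_2$.
\end{proof}

\end{document}
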